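\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On the recognition of token graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of inverting the construction of the $k$-token graph $F_k(G)$. We give a polynomial-time algorithm which decides whether a connected graph is isomorphic to $F_k(G)$ for some graph $G$ and some $k$ with $2\le k\le |V(G)|-2$, and which then finds $k$, $G$ and an isomorphism. This answers, for all connected graphs, a question of Fabila-Monroy and Trujillo-Negrete, who treated the case where $G$ has no induced $4$-cycle and no induced diamond. We also show that, for disconnected inputs, the decision problem is at least as hard as graph isomorphism.
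\end{abstract}
\maketitle

\section{Introduction}

All graphs in this paper are finite and simple, and $x\sim y$ means that $x$ and $y$ are adjacent. Let $G$ be a graph on a set $V$ of $n$ vertices, and let $1\le k\le n-1$. A {\it configuration} is a $k$-subset $A$ of $V$. The vertices in $A$ are {\it occupied} by {\it tokens}, and the others are {\it empty}. If $a\in A$, $b\notin A$ and $a\sim b$, then the {\it move} $a\to b$ takes $A$ to $A-a+b$. The edge $ab$ is the {\it label} of this move.

The {\it $k$-token graph} $F_k(G)$ has the configurations as vertices, two of them being adjacent when they differ by a move. It is connected if and only if $G$ is \cite{FFHHUW}. We have $F_1(G)\cong G$, and taking complements gives $F_k(G)\cong F_{n-k}(G)$. The graph $F_k(K_n)$ is the {\it Johnson graph} $J(n,k)$. Token graphs are also known as symmetric powers \cite{AGRR} and, for $k=2$, as double vertex graphs.

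Fabila-Monroy and Trujillo-Negrete \cite{FT} asked the following question: given only an unlabelled graph $F$ isomorphic to $F_k(G)$, can one find in polynomial time a graph $G'$ with $F_k(G')\cong F$? We answer it for connected graphs, without assuming that the input is a token graph.

\begin{theorem}\label{th:main}
There is an algorithm which, given a connected graph $F$ with $N$ vertices, runs in time $N^{O(1)}$ and lists all pairs $(n,k)$ with $2\le k\le n/2$ such that $F\cong F_k(G)$ for some graph $G$ on $n$ vertices. For each such pair, it returns such a graph $G$ and an isomorphism $F\to F_k(G)$.
\end{theorem}

The exponent does not depend on $k$. The restriction $2\le k\le n/2$ loses nothing, because of complementation and because every graph is its own $1$-token graph.

To our knowledge, the best previous algorithm is that of \cite{FT}. It applies when $G$ is connected and has no induced $4$-cycle and no induced diamond ($K_4$ minus an edge). Later work has concentrated on the companion question of whether $F_k(G)$ determines $G$, conjectured in \cite{FFHHUW}. Luo \cite{Luo} proved this for almost all graphs, and Luo and Hu \cite{LH} proved it for $k=2$. We do not use these results.

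Our starting point is the method by which Korkmaz and Papadopoulos \cite{KP} recover the arc complex of a surface from its ideal triangulation graph. They label an edge by the arc that it removes. They then show that this label is carried across squares and pentagons, and that these can be recognized in the unlabelled graph. Here the label of a move plays the part of the arc, and the Johnson graph that of the arc complex. We add edges to $F$ until it becomes $J(n,k)$, using squares to carry information from the places where it is visible to the rest of the graph. Luo \cite{Luo} also enlarges $G$ to a complete graph by a closure operation, and our first step is in the same spirit.

In the ideal triangulation graph, every cycle of length four comes from two commuting moves. In a token graph it may also come from a $4$-cycle of $G$; the possibilities were classified in \cite{FT}. The two kinds cannot always be told apart, as the following known examples show.

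If $G$ is separated by two vertices with the same neighbours, then $F_k(G)$ can have exponentially many automorphisms, and these can mix the two kinds of cycles \cite{FT2,FGGHT,FGT}. Secondly, if $G$ is a Cartesian product and $k=2$, then exchanging the first coordinates of the two tokens is an automorphism of $F_2(G)$ which also mixes them (compare \cite{LH}). An algorithm must therefore make choices. We show that the choices of the first sort are free, and that $\log_2 n$ binary guesses take care of the second sort.

We shall use the following classical result.

\begin{theorem}[\cite{Whitney,Lehot,Roussopoulos}]\label{th:line}
Let $\Gamma$ and $\Gamma'$ be connected graphs, where $\Gamma$ has at least five vertices. Every isomorphism between their line graphs is induced by an isomorphism $\Gamma\to\Gamma'$. Given a line graph, one can find in polynomial time a graph of which it is the line graph, together with the correspondence between vertices and edges.
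\end{theorem}

The connectedness hypothesis in Theorem \ref{th:main} cannot be removed without solving a much older problem.

\begin{theorem}\label{th:hard}
Graph isomorphism reduces in polynomial time to the problem of deciding whether a graph with two components is isomorphic to $F_k(G)$ for some $G$ and some $k$ with $2\le k\le |V(G)|-2$.
\end{theorem}

\begin{proof}
For a graph $X$, let $X^+$ be obtained by joining every two non-adjacent vertices whose number of common neighbours is not $0$, $2$ or $4$. Lemma \ref{lem:common} below gives $F_j(D)^+=F_j(D^+)$ for all $D$ and $j$.

Let $D_1$ and $D_2$ be graphs of the same order. After adding to each of them five vertices adjacent to all other vertices, we may assume that they are connected, that their order $m$ is at least five, and that $D_1^+$ and $D_2^+$ are complete. Put $F=F_2(D_1)\sqcup D_2$. If $D_1\cong D_2$, then $F\cong F_2(D_1\sqcup K_1)$.

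Conversely, let $F\cong F_k(G)$ with $2\le k\le |V(G)|-2$. The components of $F_k(G)$ correspond to the ways of distributing $k$ tokens among the components of $G$. There are exactly two ways, so $G=D\sqcup K_1$ with $D$ connected, and the components of $F$ are $F_k(D)$ and $F_{k-1}(D)$. One of them, say $F_j(D)$, is isomorphic to $D_2$. Then $F_j(D^+)$ is complete, which forces $j=1$ or $j=|V(D)|-1$. In both cases $D\cong D_2$, and the other component is isomorphic to $F_2(D_2)$.

We thus have an isomorphism $F_2(D_1)\to F_2(D_2)$. It is also an isomorphism between the graphs $F_2(D_i)^+$, which are line graphs of $K_m$. By Theorem \ref{th:line} it is induced by a bijection $V(D_1)\to V(D_2)$, and this bijection carries $D_1$ to $D_2$.
\end{proof}

We do not settle the weaker problem in which $F$ is disconnected, is promised to be a token graph, and only $G$ is required.

\section{Squares and spindles in a token graph}

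In this section, $\Gamma$ is a graph and $X=F_k(\Gamma)$. For configurations $A$ and $C$ we put $d(A,C)=|A\setminus C|$, and we say that $A$ and $C$ are {\it close} if $d(A,C)=1$. When the configurations under discussion agree outside a set of named vertices, we denote each of them by the list of the named vertices that it occupies. Complementation preserves labels and $d$, and exchanges occupied and empty vertices. We refer to it as {\it duality}.

A {\it square} is an induced $4$-cycle of $X$. Two moves at the same configuration {\it commute} if their labels are disjoint. They then span a square, which we call a {\it commuting square}. Opposite edges of this square are given by the same move.

Take now an induced $4$-cycle of $\Gamma$ with exactly one occupied vertex, or exactly one empty vertex, and let this vertex travel around the cycle. We obtain a {\it rotating square}. No two consecutive moves of a rotating square commute.

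\begin{lemma}\label{lem:common}
Let $A$ and $C$ be distinct non-adjacent configurations.
\begin{enumerate}[\rm(1)]
\item If $A=B+x$ and $C=B+y$, then their common neighbours correspond bijectively to the common neighbours $u$ of $x$ and $y$ in $\Gamma$. The one corresponding to $u$ is $B+u$ if $u\notin B$, and $B+x+y-u$ if $u\in B$. Those corresponding to $u$ and $w$ are close if and only if $u$ and $w$ are both in $B$ or both outside $B$. In that case they are adjacent if and only if $u\sim w$.
\item If $d(A,C)=2$, say $A=pq$ and $C=p'q'$, then each perfect matching of $\Gamma$ between $\{p,q\}$ and $\{p',q'\}$ gives two common neighbours, which form a commuting square with $A$ and $C$. There are no others. In particular, the number of common neighbours is $0$, $2$ or $4$.
\item If $d(A,C)\ge 3$, then $A$ and $C$ have no common neighbour.
\end{enumerate}
\end{lemma}

\begin{proof}
A common neighbour is close to both $A$ and $C$. In the first case it therefore has the form $B+u$ or $B+x+y-u$. In the second case it is one of $pp'$, $pq'$, $qp'$, $qq'$. In the third case it cannot exist. The adjacencies are read off from the symmetric differences.
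\end{proof}

Let $\Sigma=(x,u,y,w)$ be a $4$-cycle of $\Gamma$, not necessarily induced. Fix $k-2$ tokens outside $\Sigma$. The six ways of putting two more tokens on $\Sigma$ form a {\it spindle}. Its {\it poles} are $xy$ and $uw$, and its {\it middles} are $xu$, $uy$, $yw$ and $wx$, which are the four common neighbours of the poles. The middles $xu$ and $yw$ are {\it opposite}, and so are $uy$ and $wx$.

All common neighbours of two opposite middles lie in the spindle. Two middles which are not opposite are close, and they are adjacent exactly when the corresponding chord of $\Sigma$ is present. Thus the number of chords of $\Sigma$ can be read from the graph induced on the middles.

\begin{lemma}\label{lem:attach}
Let $A$ and $C$ be the poles, or two opposite middles, of a spindle on $\Sigma$. Let $A'\sim A$ and $C'\sim C$ be close configurations outside the spindle. Then the edges $AA'$ and $CC'$ have labels $az$ and $cz$, with $a,c\in\Sigma$ distinct and $z\notin\Sigma$. Moreover, $A'\sd C'=\Sigma\setminus\{a,c\}$, and this set consists of one vertex of $A$ and one vertex of $C$.
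\end{lemma}

\begin{proof}
The set $A'\sd C'$ is the symmetric difference of $\Sigma$ and the two labels. Each label has at most one end in $\Sigma$, since $A'$ and $C'$ are outside the spindle. As $|A'\sd C'|=2$, the labels have distinct ends in $\Sigma$ and the same end outside $\Sigma$. Finally, one element of $A'\sd C'$ is in $A'$, hence in $A$, and the other is in $C'$, hence in $C$.
\end{proof}

Two vertices of a graph are {\it twins} if every other vertex is adjacent to both of them or to neither.

\begin{lemma}\label{lem:twin}
If $u$ and $w$ are adjacent twins in $\Gamma$, then every square containing an edge with label $uw$ is commuting.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:common}, a square which is not commuting has a close diagonal $\{B+x,B+y\}$, with $x\not\sim y$. Each of its labels joins $x$ or $y$ to a common neighbour of $x$ and $y$. The two ends of such a label are not twins.
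\end{proof}

We say that $\Gamma$ is {\it saturated} if any two non-adjacent vertices have either no common neighbour or exactly two. For the rest of this section we assume that $\Gamma$ is saturated.

A square is {\it ordinary} if each of its two diagonal pairs has exactly two common neighbours. It is {\it admissible} if it is ordinary or commuting. Lemma \ref{lem:common} immediately gives the following.

\begin{lemma}\label{lem:types}
The non-adjacent pairs of $X$ with four common neighbours are exactly the pairs of poles of spindles. An ordinary square is commuting or rotating, and every rotating square is ordinary. A commuting square which is not ordinary consists of the poles and two opposite middles of a spindle.
\end{lemma}

Thus an admissible square is commuting if two of its consecutive moves commute, and is rotating otherwise.

Two ordinary squares are {\it linked} if they are opposite faces of a $3$-cube in $X$ whose other four faces are admissible squares. We call them {\it equivalent} if they are joined by a chain of links. If the label of a move is disjoint from all labels of an ordinary square, then applying this move to the four vertices of the square, when it is available, gives a linked square.

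\begin{lemma}\label{lem:cube}
Equivalent squares are both commuting or both rotating.
\end{lemma}

\begin{proof}
Let $Q$ be a commuting square, spanned at $A$ by $\alpha=(p\to p')$ and $\beta=(q\to q')$, and let $Q'$ be linked to $Q$. Let $\gamma$ be the move from $A$ to the corresponding vertex $A'$ of $Q'$. We show that the two moves of $Q'$ at $A'$ commute. If $\gamma$ commutes with $\alpha$ and $\beta$, these two moves are $\alpha$ and $\beta$.

Suppose that $\gamma$ commutes with neither, say $\gamma=(p\to q')$. The two side faces at $A$ are rotating. They run on $4$-cycles $(p,p',a,q')$ and $(q',q,r,p)$ with $a\notin A$ and $r\in A$. The moves of $Q'$ at $A'$ are $q'\to a$ and $r\to p$, and they commute.

Suppose that $\gamma$ commutes with $\beta$ only. By duality we may take $\gamma=(p\to s)$ with $s\ne q'$. The face containing $\alpha$ and $\gamma$ rotates on a $4$-cycle $(p,p',a,s)$ with $a\notin A$. The moves of $Q'$ at $A'$ are $s\to a$ and $q\to q'$, and they commute unless $a=q'$. If $a=q'$, then $Q'$ rotates on a $4$-cycle $(q',s,r,q)$ whose only empty vertex at $A'$ is $q'$. The vertex of $Q'$ opposite to $A'$ then contains both $s$ and $q$. The vertex of $Q$ opposite to $A$ contains neither. These two vertices cannot be adjacent, a contradiction.
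\end{proof}

\begin{lemma}\label{lem:prism}
Let $A$ and $Z$ be adjacent. Suppose that $A$ is a pole of a spindle with middles $M_1,\dots,M_4$, that $Z$ is a pole of a spindle with middles $Y_1,\dots,Y_4$, and that $(A,M_i,Y_i,Z)$ is an admissible square for each $i$. Then these four squares are commuting.
\end{lemma}

\begin{proof}
Let the first spindle be on $\Sigma=(p,p',q,q')$, with $A=pq$. Since $Z$ is not one of the $M_i$, the label of the move $\gamma$ from $A$ to $Z$ has at most one end in $\Sigma$. If it has none, we are done. Otherwise, by duality, we may take $\gamma=(p\to s)$.

The squares containing $p\to p'$ and $p\to q'$ then rotate on induced cycles $(p,p',a,s)$ and $(p,q',a',s)$, and the other two squares are commuting. The moves from $Z$ to the $Y_i$ are therefore
\[ s\to a,\qquad s\to a',\qquad q\to p',\qquad q\to q'. \]
The four moves from a pole to the middles have only two targets, so $a=q'$. But $p\sim q'$, so the cycle $(p,p',a,s)$ is not induced, a contradiction.
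\end{proof}

A {\it corner} consists of three squares
\[ (A,M,C,M'),\qquad (A,M,Y,Z),\qquad (A,M',Y',Z). \]
The first is its {\it base} and the other two are its {\it sides}. The corner is {\it complete} if $C$, $Y$ and $Y'$ have a common neighbour.

\begin{lemma}\label{lem:corner}
A corner is complete in each of the following cases:
\begin{enumerate}[\rm(1)]
\item its three squares are commuting;
\item its sides are ordinary, $A$ and $C$ are the poles of a spindle, and $M$ and $M'$ are opposite middles of this spindle.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, apply the three moves at $A$ one after the other.

In the second case, let the spindle be on $\Sigma=(p,p',q,q')$, and let $p\to p'$, $q\to q'$ and $\gamma$ be the moves from $A$ to $M$, $M'$ and $Z$. If $Z$ were a middle, then $C$ would be a common neighbour of $M$ and $Z$. This would give $Y=C$, and the side $(A,M,Y,Z)$ would not be ordinary. So the label of $\gamma$ has at most one end in $\Sigma$. If it has none, the first case applies.

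Otherwise, by symmetry and duality, we may take $\gamma=(p\to s)$. Then $(A,M,Y,Z)$ rotates on an induced cycle $(p,p',a,s)$, and $a\neq q'$ because $p\sim q'$. This cycle is disjoint from $\{q,q'\}$. Applying $q\to q'$ to $Y$ gives a common neighbour of $C$, $Y$ and $Y'$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We treat separately each pair $(n,k)$ with $2\le k\le n/2$ and $\binom nk=N$. Since $n\le N$, there are polynomially many pairs. If $n\le 6$, then $N\le 20$ and we use exhaustive search. From now on, $n\ge 7$.

The algorithm maintains a graph $X$ on the vertex set of $F$. Initially $X=F$, and edges are only added. A {\it model} is a bijection from $V(F)$ to the $k$-subsets of an $n$-set $V$ which carries $F$ to $F_k(G)$ and $X$ to $F_k(\Gamma)$, for some graphs $G\subseteq\Gamma$ on $V$. These graphs are connected. Our task is to find a model if the initial graph $X=F$ has one.

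The procedures below read only $F$ and $X$. We analyse them assuming that a model exists, and we use it to identify $V(F)$ with the set of configurations. The final output will be checked, so that no harm is done if there is no model. In Propositions \ref{prop:saturate}, \ref{prop:opposite} and \ref{prop:rotating}, each step is a search through tuples of boundedly many vertices, or the propagation of a mark along such tuples. These steps therefore take polynomial time.

\begin{proposition}\label{prop:saturate}
In polynomial time, we can add edges to $X$ so that every model remains a model and $\Gamma$ becomes saturated.
\end{proposition}

\begin{proof}
First replace $X$ by the graph $X^+$ defined in the proof of Theorem \ref{th:hard}. By Lemma \ref{lem:common}, this replaces $\Gamma$ by $\Gamma^+$. Repeat until nothing changes. Any two non-adjacent vertices of $\Gamma$ now have $0$, $2$ or $4$ common neighbours.

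Call a non-adjacent pair $\{A,C\}$ of $X$ a {\it $4$-pair} if it has exactly four common neighbours, and let $K(A,C)$ consist of the pair and these neighbours. A $4$-pair is either close or the pair of poles of a spindle. We mark $4$-pairs by the following rules, for as long as possible.
\begin{enumerate}[\rm(i)]
\item Mark $\{A,C\}$ if one of its four common neighbours has, with each of the other three, a common neighbour outside $K(A,C)$.
\item Mark $\{A,C\}$ if there is a marked pair $\{A',C'\}$ outside $K(A,C)$ with $A'\sim A$ and $C'\sim C$.
\end{enumerate}
We claim that the marked pairs are exactly the close $4$-pairs.

Rule (i) does not mark a pair of poles, since two opposite middles have no common neighbour outside their spindle. Suppose that rule (ii) marks a pair of poles using a close pair $\{A',C'\}$. By Lemma \ref{lem:attach}, $A'\sd C'$ is an edge of the underlying $4$-cycle. So $A'\sim C'$, whereas marked pairs are non-adjacent. By induction, all marked pairs are close.

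Conversely, let $x\not\sim y$ have a set $U$ of four common neighbours, and consider the pair $\{B+x,B+y\}$. By rule (ii), it suffices to show that rule (i) applies to $\{B'+x,B'+y\}$ for some $B'$ in the component of $B$ in $F_{k-1}(\Gamma-x-y)$.

If $u\in U\setminus B$ and $u'\in U\cap B$, then $B+u$ and $B+x+y-u'$ have the common neighbour $B+x+u-u'$, which is outside $K(B+x,B+y)$. Hence rule (i) applies whenever $|B\cap U|$ is odd. We may thus assume that $|B'\cap U|$ is even for every $B'$ in the component of $B$.

Two neighbours of $x$ in different components of $\Gamma-x-y$ must have $y$ as a second common neighbour, and so they lie in $U$. The same holds with $x$ and $y$ exchanged. It follows that every component of $\Gamma-x-y$ meets $U$. It also follows that, if there are several components, then $x$ has no neighbour outside $U$.

A component which is not contained in $U$ is either contained in $B$ or disjoint from $B$. Indeed, the token graphs of a connected graph are connected, so otherwise we could exchange an occupied and an empty vertex of this component, exactly one of them in $U$, and change the parity. Since $1\le |B|\le n-3$, we conclude that $|B\cap U|=2$ and that $\Gamma-x-y$ is disconnected.

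As $n\ge7$, some vertex $z\notin U\cup\{x,y\}$ has a neighbour in $U$. Since $z\not\sim x$, it has two neighbours $u_1,u_2\in U$. By duality we may assume that their component is disjoint from $B$. Then $B+z$ is a common neighbour of $B+u_1$ and $B+u_2$. The other two vertices of $U$ are in $B$, so rule (i) applies, with the common neighbour $B+u_1$. This proves the claim.

Adding the marked pairs to $X$ therefore amounts to joining in $\Gamma$ all non-adjacent vertices with four common neighbours. We alternate the two operations until neither adds an edge. Then $\Gamma$ is saturated.
\end{proof}

When $\Gamma$ is saturated, Lemma \ref{lem:types} shows that the spindles, their poles and the ordinary squares are visible in $X$. We next determine the opposite middles.

\begin{proposition}\label{prop:opposite}
Suppose that $\Gamma$ is saturated. In polynomial time, we can split the middles of every spindle into two pairs in such a way that, for some model, these are the pairs of opposite middles in all spindles.
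\end{proposition}

\begin{proof}
Consider a spindle on $\Sigma=(x,u,y,w)$. If $\Sigma$ has two chords, then the opposite middles are the non-adjacent ones. There remain two cases.

\smallskip
\noindent{\bf Case 1.} $\Sigma$ has no chord. Say that a pair of middles $\{M,M'\}$ {\it fails} if there is an incomplete corner with ordinary sides and base $(A,M,C,M')$, where $A$ and $C$ are the poles in some order. By Lemma \ref{lem:corner}, opposite pairs do not fail. We show that each of the two wrong splittings contains a failing pair, which determines the right one. By symmetry it is enough to consider $\{xu,yu\}$, $\{xw,yw\}$.

Every vertex of $\Sigma$ has a neighbour outside $\Sigma$. Indeed, some vertex does, say $b\sim y$. Then $b\not\sim x$, because $u$ and $w$ are the only common neighbours of $x$ and $y$. Either $b\sim u$, or the second common neighbour of $b$ and $u$ lies outside $\Sigma$. So $u$ has a neighbour outside $\Sigma$, and we continue around the cycle.

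Let $z\notin\Sigma$ be adjacent to $u$; then $z\not\sim w$. Duality exchanges the two pairs of our splitting, so we may assume that $z$ is empty. Take
\[ A=uw,\quad C=xy,\quad M=xu,\quad M'=yu,\quad Z=zw,\quad Y=xz,\quad Y'=yz. \]
Both sides are ordinary, because $w\not\sim z$ and $w\not\sim u$. The common neighbours of $Y$ and $Y'$ are $zu$ and $zw$, and neither is close to $C$. So $\{xu,yu\}$ fails.

\smallskip
\noindent{\bf Case 2.} $\Sigma$ has one chord, say $u\sim w$ and $x\not\sim y$. The middles span the two edges $\{xu,xw\}$ and $\{yu,yw\}$, both with label $uw$. To find the splitting, it suffices to recognize one close pair $\{M,M'\}$ of non-adjacent middles. Let $\widetilde M$ be the middle adjacent to $M$. We use two tests.
\begin{enumerate}[\rm(i)]
\item For some ordering $A,C$ of the poles, exactly one of $AM$ and $M'C$ is an edge of $F$.
\item There are $\Phi\in\{F,X\}$ and $W,W'$ outside the spindle such that $WM$ and $W'M'$ are edges of $\Phi$, but $W\widetilde M$ is not. Moreover, in $X$, the vertices $W$ and $W'$ are non-adjacent and have exactly two common neighbours, which are adjacent.
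\end{enumerate}

Neither test holds for opposite middles, say $M=xu$ and $M'=yw$. In (i), the two edges have the same label. In (ii), $W$ and $W'$ are close by Lemma \ref{lem:common}. Lemma \ref{lem:attach} and $W\not\sim W'$ force $W\sd W'=\{x,y\}$. So the edges $WM$ and $W'M'$ of $\Phi$ have the labels $uz$ and $wz$, in some order, for some $z$. Since $\widetilde M=M\sd\{u,w\}$, the set $W\sd\widetilde M$ is the label of $W'M'$. Thus $W\widetilde M$ is an edge of $\Phi$.

Suppose now that $u$ and $w$ are not twins in $G$, or are not twins in $\Gamma$. We may assume that some $z\ne u,w$ is adjacent in that graph to $u$ and not to $w$. If $z\in\{x,y\}$, then the graph is $G$, and (i) holds for $M=xu$ and $M'=yu$. Otherwise, by duality, assume that $z$ is empty. Then (ii) holds for the same pair, with $W=xz$ and $W'=yz$, whose common neighbours are $zu$ and $zw$.

\smallskip
What has been decided so far is correct for every model. In each undecided spindle, the two edges between middles have as label a pair $\{u,w\}$ of adjacent vertices of $\Gamma$ which are twins in both $G$ and $\Gamma$. Two such pairs are equal or disjoint, since a further twin of $u$ adjacent to $u$ would be a third common neighbour of $x$ and $y$.

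Consider the equivalence relation on the edges of $X$ generated by being opposite in a square. By Lemma \ref{lem:twin}, the class of an edge with label $uw$ consists of the edges $\{B+u,B+w\}$, where $B$ runs through a component $\mathcal C$ of $F_{k-1}(\Gamma-u-w)$. For each class arising from an undecided spindle, we direct one edge arbitrarily and carry this direction across squares. Then all edges of the class are moves $u\to w$, or all are moves $w\to u$.

The {\it switch} which exchanges $B+u$ and $B+w$ for all $B\in\mathcal C$, and fixes the other configurations, is an automorphism of both $F_k(G)$ and $F_k(\Gamma)$; this is the construction of \cite{FGGHT}. Indeed, a move disjoint from $\{u,w\}$ keeps $B$ in its component. A move with exactly one end in $\{u,w\}$ starts or ends at a configuration containing both or neither of $u,w$. Such a configuration is adjacent to $B+u$ if and only if it is adjacent to $B+w$.

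This switch reverses the move carried by our class, and does not change the moves carried by the other directed classes. Fix an order $(u,w)$ on each of the pairs. After composing the model with switches, we may assume that every directed edge is a move $u\to w$. In an undecided spindle, the tail of each of the two directed edges is then opposite to the head of the other. We split the middles accordingly.
\end{proof}

From now on, we work with a model given by Proposition \ref{prop:opposite}. By Lemma \ref{lem:types}, we then know which squares are admissible, and we can compute the equivalence classes of ordinary squares.

\begin{proposition}\label{prop:rotating}
Suppose that $\Gamma$ is saturated and that $3\le k\le n-3$. Then we can find all rotating squares in polynomial time.
\end{proposition}

\begin{proof}
Call an ordinary square {\it certified} if it is equivalent to one of four squares satisfying the hypotheses of Lemma \ref{lem:prism}. By Lemmas \ref{lem:cube} and \ref{lem:prism}, certified squares are commuting.

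Consider all corners with three ordinary squares in which the side $(A,M,Y,Z)$ is certified. We mark the base, and every square equivalent to it, if one of the following holds:
\begin{enumerate}[\rm(a)]
\item the other side is certified and the corner is not complete;
\item $C\sim Y$.
\end{enumerate}
Suppose that the base is commuting. Then (a) is impossible by Lemma \ref{lem:corner}. Moreover, $C$ and $Y$ are obtained from $M'$ and $Z$ by the same move, so $C\sd Y=M'\sd Z$. Since $M'\not\sim Z$, (b) is impossible too. By Lemma \ref{lem:cube}, every marked square is rotating.

Conversely, let $Q$ be a rotating square on an induced cycle $\Sigma$. By duality we may assume that $\Sigma$ carries one token. Slide a nearest outside token towards $\Sigma$ until it is adjacent to $\Sigma$. This replaces $Q$ by an equivalent square. We may now write $\Sigma=(x,u,y,w)$, with a token at a vertex $b\notin\Sigma$ adjacent to $y$. By saturation, $b\not\sim x$, and $b$ is adjacent to at most one of $u,w$; say $b\not\sim u$.

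Consider the corner with base $Q$ given by
\[ A=xb,\quad M=wb,\quad C=yb,\quad M'=ub,\quad Z=xy,\quad Y=wy,\quad Y'=uy. \]
Its sides are commuting, and they are ordinary because $x\not\sim y$ and $x\not\sim b$. The common neighbours of $Y$ and $Y'$ are $xy$ and $uw$, and neither is adjacent to $C$. So the corner is not complete.

We shall use the following.

\begin{lemma}\label{lem:connected}
The graph $\Gamma-\{x,w,y,b\}$ is connected.
\end{lemma}

\begin{proof}
Let $D$ be a component not containing $u$, and let $v\in D$. All neighbours of $v$ lie in $D\cup\{x,w,y,b\}$, and the only neighbours of $u$ in this set are $x$ and $y$. If $v$ were adjacent to one of $x,y$, then saturation applied to $v$ and $u$ would make it adjacent to both. It would be a third common neighbour of $x$ and $y$. So neither $x$ nor $y$ has a neighbour in $D$.

If $v\sim w$, then $w$ is the only common neighbour of $v$ and $x$, which is impossible. So $w$ has no neighbour in $D$. If $v\sim b$, then $b$ is the only common neighbour of $v$ and $y$, which is again impossible. This contradicts the connectedness of $\Gamma$.
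\end{proof}

We return to the proof of Proposition \ref{prop:rotating}. Let $t$ be the common neighbour of $u$ and $b$ other than $y$. It is different from $x$ and $w$. The graph $\Gamma-\{x,w,y,b\}$ has an empty vertex, namely $u$, and it has a token, since $k\ge3$. By Lemma \ref{lem:connected}, moves inside this graph lead from $A$ to a configuration $A^*$ in which $u$ is occupied and $t$ is empty.

The side $(A,M,Y,Z)$ is thus equivalent to the square spanned at $A^*$ by $x\to w$ and $b\to y$. Now $A^*$ is a pole of a spindle on $(u,y,b,t)$, and the move $x\to w$ is disjoint from this cycle. This gives four squares satisfying the hypotheses of Lemma \ref{lem:prism}, and our square is one of them. So $(A,M,Y,Z)$ is certified.

If $b\sim w$, then (b) holds. Otherwise the same argument, with $u$ and $w$ exchanged, certifies the other side, and (a) holds. In both cases $Q$ is marked.
\end{proof}

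Let $\Gamma^2$ be obtained from $\Gamma$ by joining all vertices at distance two. Observe that $\Gamma$ has an induced $4$-cycle if and only if some spindle has pairwise non-adjacent middles.

\begin{corollary}\label{cor:square}
Suppose that $\Gamma$ is saturated, and that either $k\ge3$ or $\Gamma$ has no induced $4$-cycle. In polynomial time, we can add edges to $X$ so that it has a model in which $\Gamma$ is replaced by $\Gamma^2$.
\end{corollary}

\begin{proof}
We have to add the close non-adjacent pairs which have a common neighbour. By Lemma \ref{lem:common}, these are the following: the non-adjacent pairs having exactly two common neighbours, these being adjacent; the non-adjacent, non-opposite pairs of middles of a spindle; and the diagonals of rotating squares. Rotating squares are found by Proposition \ref{prop:rotating} if $k\ge3$, and there are none if $\Gamma$ has no induced $4$-cycle.
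\end{proof}

Cartesian products show that Proposition \ref{prop:rotating} is false for $k=2$. In that case we construct a model directly.

\begin{proposition}\label{prop:two}
Suppose that $k=2$, and that $\Gamma$ is saturated and has an induced $4$-cycle. In polynomial time, we can list at most $n$ maps, one of which is a model.
\end{proposition}

\begin{proof}
We first check that every edge $ab$ of $\Gamma$ lies on a $4$-cycle. If a third vertex is adjacent to exactly one of $a,b$, this follows from saturation. Otherwise, let $U$ be the set of common neighbours of $a$ and $b$. An edge inside $U$ gives the required cycle, so assume that $U$ is independent. A vertex outside $U\cup\{a,b\}$ with a neighbour in $U$ would have two neighbours in $U$, by saturation, and these would have three common neighbours. Hence $V=U\cup\{a,b\}$. But then $\Gamma$ has no induced $4$-cycle, a contradiction.

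Since $k=2$, it follows that the middles of spindles are exactly the edges of $\Gamma$. By saturation, two edges share a vertex if and only if they are adjacent in $X$ or are non-opposite middles of a spindle. So we know the line graph of $\Gamma$. By Theorem \ref{th:line}, up to renaming the elements of $V$, we can compute $\Gamma$ and the vertex of $X$ corresponding to each of its edges.

Say that a pair $ab$ of elements of $V$ is {\it known} once we have found the corresponding vertex of $X$. Suppose that $ab$, $a'b$ and $ab'$ are known, where $aa'$ and $bb'$ are disjoint edges. Then $a'b'$ is known. Indeed, if $a'b$ and $ab'$ have two common neighbours, it is the one different from $ab$. If they have four, it is the middle opposite to $ab$. Applying this along paths in $S-s$ gives the following rule.

\begin{itemize}
\item[$(*)$] Let all pairs in a set $S$ be known. Let $s\in S$ be such that $S-s$ induces a connected graph, and let $v\notin S$ be adjacent to $s$. If $vs'$ is known for one $s'\in S-s$, then all pairs in $S+v$ are known.
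\end{itemize}

We now grow a set $S$, all of whose pairs are known, such that $S$ and all the sets $S-s$ induce connected graphs. We start with an edge. As long as some vertex $v\notin S$ has two neighbours $s,s'\in S$, we add $v$ by $(*)$.

Suppose that there is no such vertex and that $S\ne V$. Choose $v\notin S$ adjacent to some $s\in S$, and a neighbour $s'\in S$ of $s$. Then $v\not\sim s'$, and the second common neighbour $v'$ of $v$ and $s'$ is outside $S$. The cycle $(v,s,s',v')$ is induced. So the known pairs $vs$ and $s'v'$ have exactly two common neighbours in $X$, namely $vs'$ and $sv'$. We {\it guess} which is which. We then add $v$ by $(*)$, and we add $v'$ by $(*)$ applied to $S+v$ and its vertex $v$. The set $S+v+v'$ again has the required connectivity.

Let $S'$ be the set reached when, after this guess, there is again no outside vertex with two neighbours in the set. We claim that every $r\in S$ has a neighbour in $S'\setminus S$. This holds for $s$. Suppose that $r$ has such a neighbour $r^+$, and let $r_1\in S$ be adjacent to $r$. Since $r^+$ has only one neighbour in $S$, it is not adjacent to $r_1$, and the second common neighbour of $r^+$ and $r_1$ is outside $S$. This vertex has two neighbours in $S'$, so it belongs to $S'$. The claim follows because $S$ is connected.

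Distinct vertices of $S$ have distinct neighbours outside $S$, so $|S'|\ge2|S|$. There are therefore at most $\log_2n$ guesses. We try all sequences of guesses, and the correct one gives a model.
\end{proof}

We can now assemble the algorithm.

\begin{proof}[Proof of Theorem \ref{th:main}]
Starting from $X=F$, we repeat the following round until $X$ is regular of degree $k(n-k)$, that is, until $\Gamma$ is complete. Apply Propositions \ref{prop:saturate} and \ref{prop:opposite}. If $k=2$ and $\Gamma$ has an induced $4$-cycle, stop and produce the candidates of Proposition \ref{prop:two}. Otherwise apply Corollary \ref{cor:square}.

If a model exists, then a model still exists after each round. Moreover, each round adds an edge, since $\Gamma$ is connected and not complete. We reject the pair $(n,k)$ if a round adds no edge or if one of the procedures cannot be carried out. So there are at most $N^2$ rounds.

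Suppose that we reach $X\cong J(n,k)$. Choose a vertex $A$. Its neighbours $A-a+x$ induce the Cartesian product of $K_k$ and $K_{n-k}$. The maximal cliques of this product are its $k$ rows, indexed by $a\in A$, and its $n-k$ columns, indexed by $x\notin A$. Any other vertex $Z$ is determined by the neighbours of $A$ which are nearer to $Z$ than $A$ is, since these are the $A-a+x$ with $a\in A\setminus Z$ and $x\in Z\setminus A$. We thus recover a model up to a permutation of $V$ and, when $n=2k$, up to complementation. The resulting map is itself a model.

Finally, we check each candidate. We test whether it is a bijection onto the $k$-subsets of $V$ which sends the edges of $F$ to close pairs. If so, let $G$ be the graph whose edges are the symmetric differences of these pairs, and test whether the candidate is an isomorphism $F\to F_k(G)$. If $F$ is a token graph with parameters $(n,k)$, some candidate passes. Otherwise none does. All steps take time $N^{O(1)}$.
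\end{proof}

\end{document}
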